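\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{defn}{\bf Definition}
\newtheorem{eg}{\bf Example}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\mP}{\mathscr{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\In}{\mathrm{In}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\mincut}{\mathrm{mincut}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title{Alphabet Size for Secure Network Coding:\\ A Further Reduction and an Almost Linear Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the alphabet size needed to multicast a message to a set $T$ of sink nodes while hiding it from each member of a given collection of wiretap sets. Guang and Yeung proved that a field of size $q\geq |T|$ suffices if $q>N$, where $N$ is the number of maximal equivalence classes of wiretap sets. We show that $q\geq N$ suffices for every field, and that $q>(2N+|T|)/3$ suffices for prime fields. We then show that the exponent of $N$ cannot be lowered: on certain networks with two sink nodes, every scalar or vector linear secure network code needs an alphabet of size $N^{1-o(1)}$. The same method shows that $r$-wiretap networks can need alphabets of superpolynomial size even for non-linear codes, and that linear multicast without any security constraint can need a field of size $|T|^{1-o(1)}$.
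\end{abstract}

\begin{IEEEkeywords}
Secure network coding, wiretap network, alphabet size, blocking set, matroid, multicast.
\end{IEEEkeywords}

\section{Introduction}

Information-theoretic security goes back to Shannon \cite{Shannon}, who showed how a random key can make a transmitted signal independent of the message it carries. In secret sharing \cite{Blakley,Shamir} and in wiretap channel II \cite{OW}, the message is spread over several symbols, and certain subsets of these symbols must reveal nothing about it.

Network coding was introduced by Ahlswede \textit{et al.} \cite{ACLY}. Linear codes attain the multicast capacity \cite{LYC,KM}, and Jaggi \textit{et al.} \cite{Jaggi} constructed them over every field with at least $|T|$ elements, where $T$ is the set of sink nodes. Some networks need a field of size $\Omega(\sqrt{|T|})$ \cite{FRT,LL}, and this order is sufficient for two source symbols \cite{FS06}. Whether it is always sufficient has been a long-standing question; see \cite{FS16,Sun} for background.

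Cai and Yeung \cite{CY} joined the two subjects in the model of a wiretap network, in which a wiretapper reads one edge set from a collection $\mA$. Their construction works over a field of size $q\geq|T|$ if $q>|\mA|$. Feldman \textit{et al.} \cite{Feldman} obtained smaller fields at a lower rate, and showed that securing a prescribed linear network code at the full rate may take a large field. When any $r$ edges can be wiretapped, El~Rouayheb \textit{et al.} \cite{ESS} designed the network code together with the source encoder and obtained, among other bounds, the condition $q\geq\binom{|E|-1}{r-1}+|T|$, where $E$ is the edge set. Building on \cite{GLF}, Guang and Yeung \cite{GY} replaced $|\mA|$, for arbitrary $\mA$, by the number $N_{\max}(\mA)$ of maximal equivalence classes of wiretap sets. Their technique has since been carried over to other models, e.g., in \cite{BGY}.

These reductions decrease the number of constraints, but still spend one field element on each constraint that remains. To our knowledge, it was not known whether one can spend less in general, or whether a much smaller field, of size $O(\sqrt{N_{\max}(\mA)})$ for instance, would do. We answer both questions. The results are arranged as follows.
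\begin{itemize}
\item Section~\ref{sec:pre} describes the model and states the known results that we use.
\item In Section~\ref{sec:upper}, we strengthen the theorem of Guang and Yeung. For a prime $q\geq |T|$, the condition $q>N_{\max}(\mA)$ is replaced by $q>(2N_{\max}(\mA)+|T|)/3$. The proof combines a property of generic sparse matrices with the theory of blocking sets.
\item In Section~\ref{sec:lower}, we construct networks with two sink nodes on which linear codes need an alphabet of size $N_{\max}(\mA)^{1-o(1)}$, however the network code is chosen. We also prove a superpolynomial bound for non-linear codes on $r$-wiretap networks, and we give a negative answer to the question on $\sqrt{|T|}$.
\item Section~\ref{sec:con} summarizes the results and states what is left open.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

Let $G=(V,E)$ be a finite directed acyclic network with unit-capacity edges, a source node $s$, and a nonempty set $T$ of sink nodes. We write $\In(v)$ for the set of edges entering $v$. A \emph{wiretap network} $(G,\mA)$ also specifies a nonempty collection $\mA$ of edge sets. An edge set \emph{separates} $A\subseteq E$ from $s$ if it meets every path that starts at $s$ and ends with an edge of $A$, and $\mincut(s,A)$ is the least size of such a set. Put
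\[
n=\min_{t\in T}\mincut(s,t),\qquad r=\max_{A\in\mA}\mincut(s,A),\qquad \omega=n-r,
\]
and assume $\omega\geq1$. If $\mA$ consists of all sets of at most $r$ edges, then $(G,\mA)$ is an \emph{$r$-wiretap network}. Logarithms are to the base $2$.

\begin{defn}\em
Let $\mF$ be an alphabet of size $q\geq2$. The source holds a message $M$, which takes each of $q^\omega$ values with positive probability, and an independent random key. Each edge $e$ carries a symbol $Y_e\in\mF$. This is a function of the message and the key if $e$ leaves $s$, and a function of the symbols on $\In(\tail(e))$ otherwise. These functions form a \emph{secure network code} if every sink node can recover $M$, and $Y_A=(Y_e:e\in A)$ is independent of $M$ for every $A\in\mA$.
\end{defn}

Thus the rate is always $n-r$, as in the construction of \cite{CY} on which \cite{GY} rests. All that we need about $N_{\max}(\mA)$ is the first part of the next proposition. The sets in it are the primary minimum cuts of the maximal equivalence classes. The second part is the result to be improved.

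\begin{prop}[{\cite[Corollary 14 and Theorem 8]{GY}}]\label{prop:GY}\em
There are $N_{\max}(\mA)\leq|\mA|$ edge sets, each of size at most $r$, such that every $A\in\mA$ is separated from $s$ by one of them. A secure network code over $\Fq$ exists if $q\geq|T|$ and $q>N_{\max}(\mA)$.
\end{prop}

We call these sets the \emph{primary cuts}. If $A'$ separates $A$ from $s$, then $Y_A$ is a function of $Y_{A'}$, so it is enough to protect the primary cuts.

A \emph{blocking set} in the projective plane $\PG(2,q)$ is a set of points that meets every line. Let $b(q)$ be the least size of a blocking set containing no line, with $b(q)=\infty$ if there is none.

\begin{prop}[Bruen \cite{Bruen}, Blokhuis \cite{Blokhuis}]\label{prop:block}\em
For every prime power $q$ we have $b(q)\geq q+\sqrt q+1$. If $q$ is prime, then $b(q)\geq 3(q+1)/2$.
\end{prop}

\begin{prop}[Edmonds \cite{Edmonds}]\label{prop:Edmonds}\em
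A matroid of rank $\rho$ on a set $X$ has $\tau$ disjoint bases if and only if $|X\setminus F|\geq\tau(\rho-\operatorname{rank}F)$ for every $F\subseteq X$.
\end{prop}

We also record a standard fact about polynomials.

\begin{lemma}\label{lem:spec}\em
Let $\Phi$ be a nonzero polynomial over $\Fq$ that is homogeneous of degree at most $q$ in a certain subset of its variables. These variables can be given values in $\Fq$ so that $\Phi$ remains a nonzero polynomial in the others.
\end{lemma}
\begin{IEEEproof}
By passing to a nonzero coefficient, we may assume that there are no other variables. If a monomial $x_i^q$ occurs, then $\Phi$ is nonzero at the $i$th unit vector. Otherwise $\Phi$ has degree less than $q$ in each variable, so it is not the zero function.
\end{IEEEproof}

\section{Sufficient Alphabet Size for Secure Network Coding}\label{sec:upper}

This section is devoted to the following theorem.

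\begin{thm}\label{thm:upper}\em
Let $(G,\mA)$ be a wiretap network, let $N=N_{\max}(\mA)$, and let $q\geq|T|$ be a prime power. An $\Fq$-linear secure network code exists if $N\leq q$, and also if
\begin{equation}\label{eq:hyp}
N<b(q)\quad\text{and}\quad 2N+|T|<3q.
\end{equation}
In particular, for a prime $q\geq|T|$ it is enough that
\[
q>\frac{2N_{\max}(\mA)+|T|}{3}.
\]
\end{thm}

The last assertion follows from \eqref{eq:hyp} and Proposition~\ref{prop:block}, because $2N<3q$ implies $N<b(q)$ for prime $q$. For an arbitrary prime power, \eqref{eq:hyp} holds whenever $N\leq q+\sqrt q$ and $|T|<q-2\sqrt q$.

The idea is as follows. Each primary cut gives a point in a projective space, and the source needs a hyperplane that avoids all these points. The smallest obstruction is a full line of $q+1$ points. We choose the network code so that no full line appears, and the argument splits according to whether the topology itself forces $q+1$ of the points to be collinear.

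\subsection{Wiretap Sets as Circuits}

We describe linear codes by sparse matrices, in the spirit of \cite{KM,HKM}, and use coset coding at the source as in \cite{OW,ESS}. Let $\In(s)$ consist of $n$ imaginary edges, and put $J=E\cup\In(s)$. Let $R$ be an $E\times J$ matrix in which $R_{e,d}$ may be nonzero only if $d=e$ or $d\in\In(\tail(e))$. If all $R_{e,e}$ are nonzero, the equations $Ry=0$ define a linear network code, and $\dim\ker R=n$. We call such an $R$ \emph{admissible} if, in addition, every $y\in\ker R$ is determined by its coordinates on $\In(t)$, for each $t\in T$. For $C\subseteq J$ define
\[
W(C)=\{y\in\ker R:\ y_e=0\text{ for all }e\notin C\}.
\]
Let $H$ be an $\omega\times J$ matrix with last row $h$. Let $Z$ be $R$ stacked on $H$, and let $\hat Z$ be $Z$ without the row $h$. The word \emph{generic} refers to the case in which all permitted entries of $Z$ are distinct indeterminates, with linear algebra taken over the field of rational functions over $\Fq$.

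For each $t\in T$, fix $n$ edge-disjoint paths from the imaginary edges to $t$. Let $D_t$ be the determinant of $R$ after the columns of their last edges are deleted. Routing along these paths gives a matrix $R$ with $D_t\neq0$. Hence
\[
D=\prod_{e\in E}R_{e,e}\prod_{t\in T}D_t
\]
is a nonzero polynomial, homogeneous of degree $|T|+1$ in each row of $R$. Every $R$ with $D\neq0$ is admissible.

If $A$ is a primary cut, then generically $\dim W(J\setminus A)\geq n-r=\omega$. Choose a minimal set $C\subseteq J\setminus A$ for which generically $\dim W(C)\geq\omega$. Let $\mC$ be the collection of the distinct sets so chosen, so that $|\mC|\leq N$. By minimality, generically $\dim W(C)=\omega$ and $\dim W(C\setminus\{e\})=\omega-1$ for all $e\in C$. Since specialization cannot increase a rank,
\begin{equation}\label{eq:dim}
\dim W(C)\geq\omega\quad\text{for every $C\in\mC$ and every $R$ over $\Fq$.}
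\end{equation}

\begin{lemma}\label{lem:crit}\em
Let $R$ and $H$ be matrices over $\Fq$. If $R$ is admissible and $H$ maps $W(C)$ onto $\Fq^\omega$ for every $C\in\mC$, then an $\Fq$-linear secure network code exists.
\end{lemma}
\begin{IEEEproof}
The source chooses $y$ uniformly from $\{y\in\ker R: Hy=M\}$, and each edge $e$ carries $y_e$. Every sink node recovers $y$, and hence $M$. Let $A$ be a primary cut and let $C\in\mC$ be disjoint from it. For any two messages, translation by a suitable vector of $W(C)$ maps the coset of the first onto that of the second and leaves $Y_A$ unchanged. So $Y_A$ is independent of $M$.
\end{IEEEproof}

A \emph{circuit} of a matrix is a minimal linearly dependent set of columns. Each generic row of $H$ lowers by one the dimension of any nonzero space defined by the earlier rows. Therefore every $C\in\mC$ is a circuit of the generic $\hat Z$.

Choose $|C|-\omega$ rows of $R$ that are generically independent on $C$, and add the first $\omega-1$ rows of $H$. The signed maximal minors of these rows on the columns $C$, extended by zeros, form a vector $v_C$ with support $C$ and $\hat Zv_C=0$. We shall use three of its properties.
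\begin{enumerate}
\item[(a)] The entries of $v_C$ are linear in each of the chosen rows and involve no other row. The identity $\hat Zv_C=0$ survives specialization.
\item[(b)] If $v_C\neq0$ after a specialization, then the chosen rows of $R$ are still independent on $C$, so that $\dim W(C)=\omega$.
\item[(c)] Up to sign, $hv_C$ is a minor of $Z$ of order $|C|$ on the columns $C$, and it is a nonzero polynomial.
\end{enumerate}
Having distinct supports, the generic vectors $v_C$ are pairwise non-proportional. The next lemma says that three of them can be collinear only for a structural reason.

\begin{lemma}\label{lem:mod}\em
Consider a matrix whose nonzero entries are distinct indeterminates. Let $v_1,v_2,v_3$ be vectors in its kernel whose supports are distinct circuits $C_1,C_2,C_3$, and suppose that they span a space $\Pi$ of dimension $2$. Then every vector in the kernel with support in $C_1\cup C_2\cup C_3$ belongs to $\Pi$.
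\end{lemma}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:mod}.
\end{IEEEproof}

\subsection{Construction of the Code}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
We find $R$ and $H$ as in Lemma~\ref{lem:crit}. Suppose first that $|\mC|\leq q$. Since $q\geq|T|$, an admissible $R$ exists by \cite{Jaggi}. Using \eqref{eq:dim}, fix an $\omega$-dimensional subspace $L_C\subseteq W(C)$ for each $C\in\mC$. Choose the rows of $H$ in turn so that their restrictions to each $L_C$ stay independent. At every step this excludes at most $q$ proper subspaces of $\Fq^J$, and these cannot cover $\Fq^J$.

We may now assume that $|\mC|=q+\tau$ with $\tau\geq1$. Then \eqref{eq:hyp} holds, and it gives
\begin{equation}\label{eq:budget}
2\tau+|T|+1\leq q.
\end{equation}
In particular, $2\tau\leq q-2$, $q\geq4$, and $|\mC|<2q$.

\medskip
\noindent\textbf{Case 1:} \emph{Some $q+1$ of the generic vectors $v_C$ lie in a $2$-dimensional space $\Pi$.}

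Let $\mC_1$ consist of these $q+1$ circuits, and let $U$ be their union. Any two of the vectors span $\Pi$, so $U$ is already the union of any two of the circuits. By Lemma~\ref{lem:mod}, $\Pi$ is the whole kernel of $\hat Z$ on the columns $U$. Hence the kernel of the generic $Z$ on $U$ is spanned by
\[
\kappa=(hv')v-(hv)v',
\]
where $v,v'$ are two of the vectors. For $e\in U$ we have $\kappa_e=h(v_ev'-v'_ev)\neq0$, because $v$ and $v'$ are independent and do not both vanish at $e$. Let $\Theta$ be a nonzero minor of $Z$ of order $|U|-1$ with columns in $U$, and put
\[
\Phi=D\,\Theta\prod_{C\in\mC\setminus\mC_1}hv_C.
\]

We now restrict each row of $Z$ to the subspace on which its entries in the columns $U$ sum to zero, and claim that $\Phi$ does not become the zero polynomial. Indeed, multiply the column $e$ of the generic $Z$ by $\kappa_e$, for all $e\in U$. The new matrix has the permitted pattern and satisfies the restriction. Since $\Phi$ is a product of minors, its value has only been multiplied by a nonzero factor. This proves the claim.

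In coordinates on these subspaces, $\Phi$ is homogeneous in each row, of degree at most
\[
(|T|+1)+1+(\tau-1)\leq q.
\]
Applying Lemma~\ref{lem:spec} row by row, we get a matrix $Z$ over $\Fq$ with $\Phi\neq0$ and $Z\mathbf 1_U=0$, where $\mathbf 1_U$ is the indicator vector of $U$. Its part $R$ is admissible. As $\Theta\neq0$, the kernel of $Z$ on $U$ is spanned by $\mathbf 1_U$. Each $C\in\mC_1$ is a proper subset of $U$, so $H$ is injective on $W(C)$. For $C\notin\mC_1$ the same follows from (c). By \eqref{eq:dim}, $H$ maps every $W(C)$ onto $\Fq^\omega$.

\medskip
\noindent\textbf{Case 2:} \emph{Every $2$-dimensional space contains at most $q$ of the generic vectors $v_C$.}

The matroid of these vectors has rank at least $3$; truncate it to rank $3$. The complement of a set of rank $0$, $1$, or $2$ has at least $q+\tau\geq3\tau$, $q+\tau-1\geq2\tau$, or $\tau$ elements, respectively. By Proposition~\ref{prop:Edmonds}, $\mC$ contains $\tau$ disjoint triples, each with independent generic vectors.

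Let $(C_1,C_2,C_3)$ be one of these triples. The restrictions of $v_{C_1}$ and $v_{C_2}$ to $J\setminus C_3$ are independent. Otherwise, a nonzero combination of the two vectors would have support in the circuit $C_3$, and would be a multiple of $v_{C_3}$. Choose a nonzero $2\times2$ minor of these restrictions, and let $\Delta$ be the product of the chosen minors over all $\tau$ triples. By (a), $\Delta$ is homogeneous of degree at most $2\tau$ in each row of $\hat Z$. We choose $Z$ in three steps.

\emph{Step 1: the matrix $R$.} By \eqref{eq:budget} and Lemma~\ref{lem:spec}, the rows of $R$ can be specialized so that $D\Delta$ remains a nonzero polynomial. Then $R$ is admissible. Fix an $\omega$-dimensional subspace $L_C\subseteq W(C)$ for each $C\in\mC$.

\emph{Step 2: the first $\omega-1$ rows of $H$.} We choose these in turn, keeping $\Delta$ nonzero and keeping their restrictions to each $L_C$ independent. A uniformly random $j$th row violates the first requirement with probability at most $2\tau/q$, by the Schwartz--Zippel lemma. It violates the second for a given $C$ with probability $q^{j-1-\omega}\leq q^{-2}$. A suitable row exists because
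\[
\frac{2\tau}{q}+\frac{|\mC|}{q^2}<\frac{q-2}{q}+\frac2q=1.
\]

The common kernel of these $\omega-1$ rows in $L_C$ is now spanned by a nonzero vector $u_C$. For each triple $(C_1,C_2,C_3)$, the specialized vectors $v_{C_1},v_{C_2}$ are independent on $J\setminus C_3$. By (a) and (b), they are nonzero multiples of $u_{C_1},u_{C_2}$. Since $u_{C_3}$ vanishes on $J\setminus C_3$, the vectors $u_{C_1},u_{C_2},u_{C_3}$ are independent.

\emph{Step 3: the row $h$.} Let $\psi:\Fq^J\to\Fq^3$ be a uniformly random linear map. The probability that it sends some $u_C$ to zero, or makes the vectors of some triple dependent, is at most
\[
|\mC|\,q^{-3}+\tau\,(q^{-1}+q^{-2}+q^{-3})<\frac{2}{q^2}+\frac{\tau}{q-1}<1.
\]
Fix a map $\psi$ for which neither happens. The vectors $\psi(u_C)$ define a set of fewer than $b(q)$ points of $\PG(2,q)$. Any line misses at least one member of each triple, so it contains at most $|\mC|-\tau=q$ of these points. The set therefore contains no line, and so it is not a blocking set. Take a linear form on $\Fq^3$ that vanishes at none of its points, and let $h$ be the composition of this form with $\psi$. Then $hu_C\neq0$ for all $C$, so $H$ maps each $L_C$ bijectively onto $\Fq^\omega$.
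\end{IEEEproof}

\begin{eg}\em
Take the parameters $N_{\max}(\mA)=1140$ and $|T|=20$ of \cite[Example 3]{GY}. The smallest field allowed by Proposition~\ref{prop:GY} has $1151$ elements. By Theorem~\ref{thm:upper}, every wiretap network with these parameters has a secure network code over the field with $769$ elements.
\end{eg}

\section{Necessary Alphabet Size}\label{sec:lower}

We now show that no reduction by a power of $N_{\max}(\mA)$ is possible. Call a code \emph{additive} if its alphabet is a finite abelian group and all nodes other than $s$ apply group homomorphisms. The encoder at $s$ is unrestricted. Scalar and vector linear codes are additive, and so are linear codes over rings and modules.

\begin{thm}\label{thm:lower}\em
For every integer $Q\geq2$ there is a wiretap network $(G_Q,\mA_Q)$ with two sink nodes, $\omega=1$, and
\[
N_{\max}(\mA_Q)\leq|\mA_Q|\leq Q\cdot2^{O(\sqrt{\log Q})},
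\]
which has no additive secure network code over any alphabet of size at most $Q$.
\end{thm}

Let $f_t(N)$ be the largest value of the minimum field size of a linear secure network code, over all wiretap networks with $|T|\leq t$ and $N_{\max}(\mA)\leq N$. Theorems~\ref{thm:upper} and~\ref{thm:lower}, together with the prime number theorem, determine its exponent.

\begin{cor}\label{cor:main}\em
For every fixed $t\geq2$, as $N\to\infty$,
\[
N\cdot2^{-O(\sqrt{\log N})}\leq f_t(N)\leq\Big(\frac23+o(1)\Big)N.
\]
\end{cor}

\subsection{Colorings of Routes}

Put $k=\lceil\sqrt{\log(2Q)}\rceil$ and $\ell=2^k$. Let $\Lambda$ be the undirected graph with layers $0,1,\ldots,\ell$ in which consecutive layers are completely joined. Layers $0$ and $\ell$ consist of single vertices $u_0$ and $u_\ell$, and every other layer has $\ell^2$ vertices. Thus $\Lambda$ has at most $\ell^5$ edges.

A \emph{route} is a path from $u_0$ to $u_\ell$ with one vertex in each layer. Two routes are \emph{adjacent} if the layers in which they differ form a nonempty interval. Their union is then a connected subgraph with exactly one cycle. For $0\leq i<j\leq\ell$, let $\pi_{ij}$ be the distribution of the pair $(P,P')$, where $P$ is a uniformly random route and $P'$ is obtained by independently resampling its vertices in the layers strictly between $i$ and $j$.

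The following lemma is a probabilistic version, valid for arbitrary colorings, of a halving argument that Gopalan \textit{et al.} \cite[Lemma 5]{Gopalan} used for maximally recoverable codes.

\begin{lemma}\label{lem:color}\em
For every coloring of the routes with at most $Q$ colors, there are $i<j$ such that a pair drawn from $\pi_{ij}$ is adjacent and monochromatic with probability at least $1/(4Q)$.
\end{lemma}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:color}.
\end{IEEEproof}

The colorings that arise from additive codes have short descriptions, so few pairs suffice to catch all of them.

\begin{defn}[\textbf{Affine Coloring}]\em
Take an abelian group $\Gamma$ of order at most $Q$, an initial value in $\Gamma$, and for each edge $e$ of $\Lambda$ a map $f_e:\Gamma\to\Gamma$ that is an automorphism followed by a translation. A route assigns values to its vertices by starting with the initial value at $u_0$ and applying the maps of its edges in order. The color of the route is the value it assigns to $u_\ell$.
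\end{defn}

Since the maps $f_e$ are bijective, two adjacent routes of the same color assign the same value to each of their common vertices.

\begin{lemma}\label{lem:sample}\em
There is a set $\mP$ of $O(Q\ell^7\log^2Q)$ adjacent pairs of routes that contains a monochromatic pair for every affine coloring.
\end{lemma}
\begin{IEEEproof}
Up to isomorphism there are at most $Q^2$ abelian groups of order at most $Q$. Each is generated by at most $\log Q$ elements, and so has at most $Q^{\log Q}$ automorphisms. The number of affine colorings is therefore at most $\nu=Q^{3+\ell^5(1+\log Q)}$. Draw $\lfloor4Q\ln\nu\rfloor+1$ independent pairs from each of the at most $\ell^2$ distributions $\pi_{ij}$, and keep the adjacent ones. By Lemma~\ref{lem:color}, a given coloring has no monochromatic pair among them with probability less than $1/\nu$. The union bound completes the proof.
\end{IEEEproof}

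\subsection{A Network with Two Sink Nodes}

We specify a network by listing its symbols and their inputs. Each symbol has an edge of its own, with which we identify it, and these edges have distinct heads. The edge of a source symbol leaves $s$. The edge of any other symbol leaves a new node, which has one incoming edge from the head of each input of the symbol. A sink node receives a symbol through an edge from the head of that symbol.

The network $G_Q$ has a source symbol $x_v$ for every vertex $v$ of $\Lambda$ and a source symbol $x_e$ for every edge $e$ of $\Lambda$. Let $n$ be their number and $x$ the vector they form. For each vertex $v$, with incident edges $e_1,\ldots,e_\delta$, put $z_{v,0}=x_v$ and introduce symbols
\[
z_{v,i}\ \text{ with inputs }\ z_{v,i-1}\ \text{and}\ x_{e_i},\qquad 1\leq i\leq\delta.
\]
Write $y_v=z_{v,\delta}$. The \emph{parity} of $v$ is that of its layer. For $\epsilon\in\{0,1\}$, the sink node $t_\epsilon$ receives the set $B_\epsilon$ consisting of $y_v$ for all $v$ of parity $\epsilon$, and of $z_{v,0},\ldots,z_{v,\delta}$ for all other $v$.

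Each edge of $\Lambda$ has one end of each parity, so $|B_\epsilon|=n$. There are $n$ edge-disjoint paths from $s$ to $t_\epsilon$: route $x_v$ to $y_v$ if $v$ has parity $\epsilon$, and otherwise deliver $x_v$ directly and route $x_{e_i}$ to $z_{v,i}$. Hence $\mincut(s,t_\epsilon)=n$.

Let $\mA_0$ consist of the $(n-1)$-subsets of $B_0$ and of $B_1$. For adjacent routes $P,P'$ with union $\Lambda'$, put
\[
A(P,P')=\{y_v:v\in\Lambda'\}\cup\{x_v:v\neq u_0\}\cup\{x_e:e\notin\Lambda'\}.
\]
This set has $n-1$ elements, because $\Lambda'$ has as many vertices as edges. Finally, let
\[
\mA_Q=\mA_0\cup\{A(P,P'):(P,P')\in\mP\}.
\]
Then $r=n-1$, $\omega=1$, and $|\mA_Q|\leq2n+|\mP|\leq Q\cdot2^{O(\sqrt{\log Q})}$. The purpose of $\mA_0$ is to rule out degenerate network codes.

\begin{lemma}\label{lem:latin}\em
In every secure network code on $(G_Q,\mA_0)$, linear or not, all $x\in\mF^n$ occur with positive probability, and $M=\varphi(x)$ for some function $\varphi$. Moreover, $y_v$ is a bijective function of each of $x_v,x_{e_1},\ldots,x_{e_\delta}$ when the others are fixed.
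\end{lemma}
\begin{IEEEproof}
The message is a function of $Y_{B_\epsilon}$, and hence of $x$. Take a possible value of $Y_{B_\epsilon}$ and erase one coordinate. By security, all $q$ messages are consistent with the remaining coordinates, so all $q$ ways of filling in the erased one are possible. Changing one coordinate at a time, we see that $Y_{B_\epsilon}$ takes every value in $\mF^n$. Thus $x\mapsto Y_{B_\epsilon}$ is a bijection and every $x$ occurs.

Write $z_{v,i}=g_i(z_{v,i-1},x_{e_i})$, and let $\epsilon$ be the parity of $v$. The only symbol in $B_\epsilon$ that depends on $x_v$ is $y_v$. So $x_v\mapsto y_v$ is a bijection for all fixed $x_{e_1},\ldots,x_{e_\delta}$, and hence every $g_i$ is bijective in its first argument. The pair $(z_{v,i-1},z_{v,i})$ lies in $B_{1-\epsilon}$ and takes all $q^2$ values, so $g_i$ is also bijective in its second argument. The last assertion follows by composition.
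\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Suppose that there is an additive secure network code over a group $\Gamma$ of order at most $Q$. By Lemma~\ref{lem:latin},
\[
y_v=\alpha_vx_v+\sum_{e\ni v}\alpha_{v,e}x_e
\]
with automorphisms $\alpha_v,\alpha_{v,e}$ of $\Gamma$. Two different messages induce different distributions of $x$. By Fourier inversion, there is a homomorphism $\chi:\Gamma^n\to\mathbb R/\mathbb Z$ such that $\chi(x)$ is not independent of $M$. Write
\[
\chi(x)=\sum_v\chi_v(x_v)+\sum_e\chi_e(x_e),
\]
where $\chi_v$ and $\chi_e$ lie in the dual group $\hat\Gamma=\operatorname{Hom}(\Gamma,\mathbb R/\mathbb Z)$, which has order $|\Gamma|$.

Define an affine coloring over $\hat\Gamma$ by the initial value $\chi_{u_0}\alpha_{u_0}^{-1}$ and the maps
\[
f_e(\lambda)=(\chi_e-\lambda\alpha_{u,e})\,\alpha_{v,e}^{-1},
\]
where $e=uv$ and $u$ is in the earlier layer. By Lemma~\ref{lem:sample}, some $(P,P')\in\mP$ is monochromatic. These two routes assign consistent values $\lambda_v\in\hat\Gamma$ to the vertices of their union $\Lambda'$, and
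\[
\chi_{u_0}=\lambda_{u_0}\alpha_{u_0},\qquad
\chi_e=\lambda_u\alpha_{u,e}+\lambda_v\alpha_{v,e}\quad\text{for all }e=uv\in\Lambda'.
\]
Consequently $\chi(x)-\sum_{v\in\Lambda'}\lambda_v(y_v)$ involves neither $x_{u_0}$ nor any $x_e$ with $e\in\Lambda'$. Thus $\chi(x)$ is a function of $Y_{A(P,P')}$, which contradicts security.
\end{IEEEproof}

When all sets of at most $n-1$ edges can be wiretapped, additivity is not needed.

\begin{thm}\label{thm:nonlinear}\em
The $(n-1)$-wiretap network on $G_Q$ has no secure network code, linear or not, over an alphabet of size at most $Q$. Hence $r$-wiretap networks with two sink nodes can need an alphabet of size $|E|^{\Omega(\log|E|)}$.
\end{thm}
\begin{IEEEproof}
Suppose that a code exists with $q\leq Q$. Lemma~\ref{lem:latin} applies to it. Fix $x^0\in\mF^n$, let $y_v^0$ be the resulting values of the symbols $y_v$, and fix $c\neq y^0_{u_\ell}$. Given a route $P$, change $x^0$ on the last edge of $P$ so that $y_{u_\ell}=c$. Then walk back along $P$, and at each inner vertex $v$ change the symbol of the preceding edge so as to restore $y_v=y_v^0$. At $u_0$, change $x_{u_0}$ instead. The resulting vector $x^P$ differs from $x^0$ exactly at $x_{u_0}$ and on the edges of $P$. It gives $y_{u_\ell}=c$ and $y_v=y_v^0$ for all other $v$.

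Color $P$ by $\varphi(x^P)$. By Lemma~\ref{lem:color}, some adjacent routes $P,P'$ have the same color. The vectors $x^P$ and $x^{P'}$ are distinct and give the same observation on $A(P,P')$.

At most $q$ vectors $x$ give this observation. To see this, delete an edge $e$ from the cycle of $P\cup P'$, leaving a tree rooted at $u_0$. Once $x_e$ is known, the values $y_v$ determine the other unobserved source symbols, from the leaves to the root. By security, all $q$ messages occur among these vectors, so $\varphi$ is injective on them. This contradicts $\varphi(x^P)=\varphi(x^{P'})$.

The last assertion holds because $G_Q$ has $O(\ell^5)=2^{O(\sqrt{\log Q})}$ edges.
\end{IEEEproof}

\begin{rem}\em
In $G_Q$ we have $r=Q^{o(1)}$, and for such $r$ the second sink node is essential. With one sink node, every field of size $q\geq r\sqrt{N}+1$ suffices, where $N=N_{\max}(\mA)$. Indeed, route along $n$ edge-disjoint paths, and join two paths if some primary cut meets both. This graph has at most $N\binom r2$ edges, so it has a proper coloring with at most $r\sqrt N+1$ colors, which we take from $\Fq$. As the key, evaluate a random polynomial of degree less than $r$ at the colors of the paths. Add a message vector from an $\omega$-dimensional space that meets the key space trivially. The symbols on the paths met by a primary cut are then uniform, whatever the message.
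\end{rem}

\subsection{Dependence on the Number of Sink Nodes}

Proposition~\ref{prop:GY} and Theorem~\ref{thm:upper} both assume $q\geq|T|$. This hypothesis is also close to best possible, even without a wiretapper, i.e., for $r=0$ and rate $n$.

\begin{thm}\label{thm:multicast}\em
The following hold.
\begin{enumerate}
\item For every $Q\geq2$, some network with at most $Q\cdot2^{O(\sqrt{\log Q})}$ sink nodes has no additive code of rate $n$ over any alphabet of size at most $Q$.
\item For every $q=2^m$, some network with $2q-1$ sink nodes has no scalar $\Fq$-linear code of rate $n$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Both networks will have exactly $n$ source symbols. In a code of rate $n$, each sink node must therefore be able to distinguish all values of the vector of source symbols.

1) Take a source symbol $x_v$ for each vertex of $\Lambda$, and a symbol $y_e$ with inputs $x_u,x_v$ for each edge $e=uv$. For each edge $e$ and each end $v$ of $e$, a sink node receives $y_e$ and all source symbols except $x_v$. For each pair in $\mP$, with cycle $\Sigma$, a sink node receives $y_e$ for $e\in\Sigma$ and $x_v$ for $v\notin\Sigma$. All minimum cut capacities equal $n$; for a sink node of the second kind, match each vertex of $\Sigma$ to the edge that follows it.

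In an additive code, $y_e=\alpha_ex_u+\beta_ex_v$, where $u$ is in the earlier layer. The sink nodes of the first kind force $\alpha_e$ and $\beta_e$ to be automorphisms. Apply Lemma~\ref{lem:sample} with $f_e=-\beta_e^{-1}\alpha_e$ and a nonzero initial value. We obtain nonzero values $x_v$ on one of the cycles $\Sigma$ such that $y_e=0$ for all $e\in\Sigma$. Set $x_v=0$ outside $\Sigma$. The corresponding sink node cannot distinguish this vector from $0$.

2) Take source symbols $x_0,\ldots,x_{m+1}$, symbols $w_i$ with inputs $x_0,x_i$ for $1\leq i\leq m+1$, and a symbol $y$ whose inputs are all the $w_i$. For each nonempty $S\subseteq\{1,\ldots,m+1\}$, a sink node receives $y$, the $x_i$ with $i\in S$, and the $w_i$ with $i\notin S$. Its minimum cut capacity is $n=m+2$, since $x_0$ can be routed to $y$ through some $w_j$ with $j\in S$.

In a linear code, $w_i=\alpha_ix_0+\beta_ix_i$ and $y=\sum_i\gamma_iw_i$. The $m+1$ elements $\gamma_i\alpha_i$ of $\Fq$ are dependent over $\mathbb F_2$, so $\sum_{i\in S}\gamma_i\alpha_i=0$ for some nonempty $S$. Then
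\[
y=\sum_{i\in S}\gamma_i\beta_ix_i+\sum_{i\notin S}\gamma_iw_i,
\]
and the sink node of $S$ receives at most $n-1$ independent symbols.
\end{IEEEproof}

\section{Conclusions}\label{sec:con}

We have lowered the sufficient field size of Guang and Yeung. When $|T|$ is small compared with $N_{\max}(\mA)$, the saving over prime fields is about one third. We have also shown that the exponent $1$ is optimal for scalar and vector linear codes, both in $N_{\max}(\mA)$ and in $|T|$.

Three questions are not settled here. The two sides of Corollary~\ref{cor:main} differ by a factor $2^{O(\sqrt{\log N})}$, and we do not know whether $f_t(N)=o(N)$. The saving of one third is proved only for prime fields, since other fields can have smaller blocking sets. Finally, Theorem~\ref{thm:lower} assumes that the intermediate nodes are additive, and Theorem~\ref{thm:nonlinear}, which has no such assumption, does not give a bound that is almost linear in $N_{\max}(\mA)$.

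\appendices

\section{Proof of Lemma~\ref{lem:mod}}\label{app:mod}

Let $X$ be the matrix restricted to the columns $U=C_1\cup C_2\cup C_3$. No two of the vectors $v_j$ are proportional, so after rescaling them we have $v_1+v_2+v_3=0$. Let $\lambda$ be a row vector on $U$ that annihilates $\Pi$. It suffices to show that $\lambda$ lies in the row space of $X$.

The vector $v_j$ spans the kernel of $X$ on the columns $C_j$, and $\lambda v_j=0$. So there is a row vector $\mu_j$ with
\begin{equation}\label{eq:mu}
(\mu_jX)_e=\lambda_e\quad\text{for all }e\in C_j.
\end{equation}
Let $X_{i,e}$ be a nonzero entry, and let $\partial$ be the formal derivative with respect to this indeterminate. Differentiating $Xv_j=0$ shows that $X\,\partial v_j$ has the entry $-v_{j,e}$ in position $i$ and zeros elsewhere. Since $\partial v_j$ has support in $C_j$, \eqref{eq:mu} gives
\[
\lambda\,\partial v_j=\mu_jX\,\partial v_j=-\mu_{j,i}\,v_{j,e}.
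\]
The vectors $\partial v_j$ sum to zero. Therefore
\begin{equation}\label{eq:orth}
\mu_{1,i}v_{1,e}+\mu_{2,i}v_{2,e}+\mu_{3,i}v_{3,e}=0\quad\text{whenever }X_{i,e}\neq0.
\end{equation}

For $e\in U$, the vector $w_e=(v_{1,e},v_{2,e},v_{3,e})$ is nonzero and has coordinate sum zero. Let $j(e)$ be the position of its first nonzero coordinate. Fix a row $i$, and consider the columns $e$ with $X_{i,e}\neq0$.
\begin{itemize}
\item If two of their vectors $w_e$ are independent, they span all vectors with coordinate sum zero. Then \eqref{eq:orth} gives $\mu_{1,i}=\mu_{2,i}=\mu_{3,i}$.
\item Otherwise their vectors $w_e$ are proportional, and $j(e)$ is the same for all these columns.
\end{itemize}
In both cases $\mu_{j(e),i}$ has one value for all these columns. Call it $\mu^*_i$, and put $\mu^*_i=0$ if the row is zero. For every $e\in U$ we have $e\in C_{j(e)}$, and so by \eqref{eq:mu},
\[
(\mu^*X)_e=\sum_i\mu_{j(e),i}X_{i,e}=\lambda_e.
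\]
Hence $\lambda=\mu^*X$, as required.

\section{Proof of Lemma~\ref{lem:color}}\label{app:color}

For a set $I$ of inner layers, let $c(I)$ be the probability that a uniformly random route keeps its color when its vertices in $I$ are resampled. Let $\mathsf E_I$ be the operator that averages a function of the route over these layers. Then
\[
c(I)=\sum_\xi\|\mathsf E_I\mathbf 1_\xi\|^2,
\]
where $\mathbf 1_\xi$ is the indicator of the color $\xi$ and the norm is that of $L^2$ with the uniform probability measure. The operators are orthogonal projections, and $\mathsf E_I=\mathsf E_I\mathsf E_{I'}$ for $I'\subseteq I$. Hence $c(I)\leq c(I')$ for $I'\subseteq I$.

Write $c(i,j)=c(\{i+1,\ldots,j-1\})$. Let $\gamma$ be the largest probability, over all $i<j$, that a pair drawn from $\pi_{ij}$ is adjacent and monochromatic.

Let $j-i\geq2$. A pair drawn from $\pi_{ij}$ is adjacent if it differs in every layer $m$ with $i<m<j$. It agrees in a given such layer with probability $\ell^{-2}$. Conditioned on this event, it is distributed as if only the other layers between $i$ and $j$ had been resampled. Therefore
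\[
c(i,j)\leq\gamma+\ell^{-2}\sum_{i<m<j}\min\{c(i,m),\,c(m,j)\}.
\]
For $0\leq g\leq k$, let $\theta_g$ be the maximum of $c(i,j)$ over $j-i\geq2^g$. One of $m-i$ and $j-m$ is at least $(j-i)/2$, so $\theta_g\leq\gamma+\theta_{g-1}/\ell$ for $g\geq1$. As $\theta_0\leq1$ and $\ell\geq2$, we obtain
\[
c(0,\ell)=\theta_k\leq2\gamma+2^{-k^2}\leq2\gamma+\frac1{2Q}.
\]
Under $\pi_{0\ell}$ the two routes are independent, so $c(0,\ell)\geq1/Q$ by the Cauchy--Schwarz inequality. It follows that $\gamma\geq1/(4Q)$.

\end{document}
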